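# A Frobenius formula for the irreducible characters of GL_m(D)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let D be a central division algebra over a non-archimedean local field F of any characteristic. We express the character of every irreducible representation of GL_m(D), at every regular semisimple element, in terms of β-extensions and class functions on finite general linear groups. At an elliptic element the formula is a single Frobenius sum. For the discrete series of GL_N(F) we compute the class functions in closed form. No tameness hypothesis is needed.

## 1. Known results and what is new

The character Θ_π of a cuspidal representation is a Frobenius sum, because π is compactly induced [BH, Appendix]. For non-cuspidal representations the best previous results are the following.

- Broussous [Br] found that Frobenius sums also compute certain non-cuspidal discrete series characters of GL_N(F). He assumes that the field E/F of the type is unramified or totally ramified, and treats one family of minimal elliptic elements in each case. Silberger and Zink [SiZ] had treated special elements in level zero.
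- Broussous and Schneider [BS] treat all discrete series of GL_N(F) at all **elliptic** regular elements. Their formula is an alternating sum over the cells of a fixed-point set in the building, and it collapses to one term at minimal elements. Navarro [N] extended the underlying resolution to all admissible representations in the block of a simple type.
- Waldspurger [W], building on work of Courtès, treats all strongly regular elements of general reductive groups, but only in **level zero**.
- The formulas of Schneider–Stuhler [ScS] and Meyer–Solleveld [MeS] apply in any depth. Their input is the space of fixed vectors of deep congruence subgroups rather than a type.

This paper proves three new results.

**Theorem A**, with two standard reductions, gives a type-theoretic formula for all irreducible representations of all inner forms of GL_N, in every depth, at all regular elements. Its shape is modelled on [W].

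**Theorem B** gives a closed form for every discrete series of GL_N(F). It covers the non-elliptic elements. At every elliptic element it replaces the alternating sum of [BS] by one Frobenius sum. Thus all the restrictions in [Br] are removed.

**Corollary C** is an exact identity between discrete series characters and induced cuspidal characters on the whole topologically unipotent set.

As in [Br] and [BS], the finite sums are not evaluated further. For D ≠ F, I do not give a closed form for the finite-group character that is the input of Theorem A.

## 2. Statements

Representations are smooth and complex. "Regular" means regular semisimple. The symbol × denotes normalized parabolic induction of representations or of invariant distributions.

### 2.1. Facts from type theory

Fix an endo-class 𝓔, defined by an element β, and put E = F[β]. Let V_n be the sum of n copies of the simple E⊗_F D-module, and let G_n = Aut_D(V_n). The centralizer of E in End_D(V_n) is B = M_n(D′), where D′ is a central division algebra over E, of index d′.

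Let k ⊂ k′ be the residue fields of E and D′. Fix a uniformizer ϖ of D′ with ϖ^{d′} ∈ E. It acts on k′ by a generator of Gal(k′/k).

A lattice sequence 𝓛 in D′^n determines a hereditary order 𝔅 ⊂ B, open pro-p subgroups H¹ ⊂ J¹ of G_n, and a simple character θ of H¹. We take all these characters to be transfers of one another, of endo-class 𝓔. In level zero, β = 0, H¹ = J¹ = U¹(𝔅) and θ = 1.

We use the following facts. For (T1)–(T4) and (T6) see [BK], [Se], [SS1] and [MS1, §§2–3]. For (T5) see [MS1, §5], [SS2] and [HKSS].

**(T1)** The normalizer of 𝓛 in B^× normalizes H¹, J¹ and θ. We have J¹ = 1+𝔍¹, where 𝔍¹ is a 𝔅-bimodule and 𝔍¹∩B = rad 𝔅. The form θ([x,y]) on J¹/H¹ is nondegenerate, so a unique irreducible representation η of J¹ contains θ.

**(T2)** The intertwining set of θ is J¹B^×J¹. For x ∈ B^×, the space of x-intertwiners of η is a line, and J¹xJ¹∩B^× = U¹(𝔅)xU¹(𝔅).

**(T3)** The representation η has extensions to U(𝔅)J¹ that are intertwined by all of B^×. These *β-extensions* form one orbit under twisting by χ∘Nrd_{B/E}, where χ is a character of k^×.

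**(T4)** An ordered decomposition of 𝓛 into direct summands defines a parabolic subgroup MU of G_n, with opposite MU⁻. The groups H¹ and J¹ have Iwahori decompositions for it, and θ is trivial on H¹∩U and H¹∩U⁻. On M, the data H¹, J¹, θ are the products of the data of the summands.

**(T5)** Let 𝓡_n be the direct factor of the category of representations of G_n in which all cuspidal supports consist of representations of endo-class 𝓔. Then c-Ind_{H¹}^{G_n} θ lies in 𝓡_n. If 𝔅 is maximal, every irreducible object of 𝓡_n contains θ.

**(T6)** Take 𝔅 = M_f(𝔬_{D′}) and a β-extension κ. Every cuspidal ρ in 𝓡_f contains κ⊗σ for some cuspidal representation σ of GL_f(k′). The Gal(k′/k)-orbit of σ determines ρ up to unramified twist. If this orbit has size c, then ρ is compactly induced from ⟨ϖ^c⟩U(𝔅)J¹.

### 2.2. The group attached to a slope

Normalize the valuation on an algebraic closure of F so that a uniformizer of E has valuation d′. For s ∈ ℚ, let G_n^s be the set of elements all of whose eigenvalues have valuation s. This set is open, closed and conjugation invariant. On it,

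$$v_F(\mathrm{Nrd}\,g)=f(E/F)\,ns.\tag{1}$$

Parabolic induction commutes with restricting distributions to slope s, because mu and m have the same eigenvalues.

Fix s = a/b in lowest terms, with b > 0. Take the standard lattice chain of period b in D′^b. Let Π be the standard monomial matrix that shifts it by one step, so that Π^b = ϖ.

For n = br, let 𝓛 be the sum of r copies of this chain, and let Π act diagonally. In G = G_{br} put

$$K^0=U(\mathfrak B)J^1,\qquad K=\langle\Pi\rangle K^0,\qquad X=\Pi^aK^0\subset G^s .$$

Then K⁰/J¹ = GL_r(k′)^b, and Π permutes the factors cyclically. Give K⁰ volume 1. A β-extension is normalized by Π, so it extends to a unitary representation κ of K. Fix one.

A composition μ = (r_1,…,r_l) of r defines a standard parabolic subgroup P_μ = M_μU_μ of G, with M_μ = ∏G_{br_i}. Lemma 3 will show that

$$\kappa^{J^1\cap U_\mu}\simeq\kappa_1\otimes\dots\otimes\kappa_l\quad\text{on }K\cap M_\mu,\tag{2}$$

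where κ_i is a representation of the same kind as κ for G_{br_i}.

### 2.3. The norm map

Let 𝔽 ⊂ k′ be the fixed field of ϖ^a. Then [𝔽:k] = gcd(a,d′). Put w = [k′:𝔽].

For y ∈ X, consider the first component of y^{bw}ϖ^{−aw} in GL_r(k′)^b. It is conjugate to an element of GL_r(𝔽), whose class we denote by Nm(y). When D = F, we have 𝔽 = k and Nm(y) is simply the first component of y^bϖ^{−a}.

Write R_μ and *R_μ for Harish-Chandra induction and restriction on GL_r(𝔽). We need the following form of Shintani descent [Sh].

**(N)** *The map ψ ↦ ψ∘Nm is an isometry from class functions on GL_r(𝔽) onto K⁰-invariant functions on X/J¹. It carries \*R_μ to averaging over the image of K∩U_μ.*

Here is the standard argument. Let H be GL_r, or a standard parabolic or Levi subgroup. Since Π^a permutes the b factors transitively, taking the first component of the b-th power identifies the conjugacy classes and centralizers for H(k′)^bΠ^a with those for H(k′)ϖ^a.

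Let Fr be the Frobenius over 𝔽. Then ϖ^a acts on k′ as Fr^i, with αw+α′i = 1 for some integers α, α′. Consider commuting pairs (x,y) in H(k̄)Fr^w × H(k̄)Fr^i, up to H(k̄)-conjugacy.

- Lang's theorem applied to x identifies these pairs with the classes in H(k′)ϖ^a.
- Make the invertible substitution (x,y) ↦ (x^α y^{α′}, x^{−i}y^w). Lang's theorem applied to the first entry identifies the same pairs with the classes in H(𝔽).

These identifications preserve centralizers and are functorial in H. So they give isometries that commute with restriction, inflation and their adjoints. This proves (N).

Every K⁰-invariant function on X is invariant under conjugation by Π^a. Conjugation by Π^b = ϖ acts on Nm through a generator of Gal(𝔽/k). Hence ψ∘Nm is K-invariant if and only if ψ is Gal(𝔽/k)-invariant.

Call ψ *cuspidal* if *R_μψ = 0 for all μ ≠ (r). Let 𝒫_r be the space of Gal(𝔽/k)-invariant cuspidal class functions on GL_r(𝔽).

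The basic examples are Green's functions [Gr], [DM]. Let 𝔽_r/𝔽 be the extension of degree r, let χ be a function on the torus T = 𝔽_r^×, and put Ω_χ = (−1)^{r−1}R_T(χ), where R_T is Deligne–Lusztig induction. The function Ω_χ is cuspidal. It vanishes at y unless the characteristic polynomial of y is a power of an irreducible polynomial. If that polynomial has roots ζ_1,…,ζ_u, and j = dim ker(y−ζ_1), then

$$\Omega_\chi(y)=(-1)^{r-1}\prod_{i=1}^{j-1}\bigl(1-|\mathbb F|^{ui}\bigr)\cdot\bigl(\chi(\zeta_1)+\dots+\chi(\zeta_u)\bigr).\tag{3}$$

### 2.4. Frobenius sums

For a class function ψ on GL_r(𝔽), put

$$\varphi_\psi(y)=\operatorname{tr}\kappa(y)\,\psi(\mathrm{Nm}\,y)\qquad(y\in X),$$

and extend φ_ψ by zero to G. For ψ ∈ 𝒫_r define

$$\mathcal F(\psi)(h)=\sum_{x\in G/K}\int_G h(g)\,\varphi_\psi(x^{-1}gx)\,dg\qquad(h\in C_c^\infty(G)).$$

By Lemmas 1 and 4 below, this sum is finite. So 𝓕(ψ) is an invariant distribution supported on G^s. By the same lemmas, on the regular set it is the locally constant function

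$$\mathcal F(\psi)(\gamma)=\sum_{CyK\in C\backslash G/K}\Bigl(\sum_{x\in CyK/K}\varphi_\psi(x^{-1}\gamma x)\Bigr).\tag{4}$$

Here C is any compact open subgroup, and only finitely many inner sums are nonzero. If γ is elliptic, its orbit map is proper modulo the centre, so only finitely many x contribute at all.

Using the representations κ_i of (2), define

$$\mathcal F_\mu(\psi_1\otimes\dots\otimes\psi_l)=\mathcal F(\psi_1)\times\dots\times\mathcal F(\psi_l).$$

By van Dijk's formula ([vD]; see [HL] for arbitrary characteristic), its value at a regular γ is

$$\sum \bigl|\det(1-\mathrm{Ad}\,\gamma\mid\mathfrak g/\mathfrak m)\bigr|^{-1/2}\prod_i\mathcal F(\psi_i)(\gamma|_{Y_i}).$$

The sum is over the γ-stable decompositions V_{br} = Y_1⊕…⊕Y_l with dim_D Y_i = dim_D V_{br_i}, and 𝔪 = ⊕End_D(Y_i).

### 2.5. The theorems

Let π be an object of finite length in 𝓡_{br}. Then Hom_{J¹}(κ,π) is a finite-dimensional representation of K/J¹. Write its character on X as ψ_π∘Nm.

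For a partition μ of r, let ψ_{π,μ} be the orthogonal projection of *R_μψ_π onto the functions that are cuspidal in each variable. Let W_μ be the group permuting the equal parts of μ.

**Theorem A.** *Let π be an object of finite length in 𝓡_n, and let s = a/b. If b does not divide n, then Θ_π vanishes on G_n^s. If n = br, then each ψ_{π,μ} lies in 𝒫_{r_1}⊗…⊗𝒫_{r_l}, and as distributions*

$$\boxed{\ \Theta_\pi|_{G^s}=\sum_{\mu\vdash r}\frac1{|W_\mu|}\,\mathcal F_\mu(\psi_{\pi,\mu}).\ }$$

*At an elliptic regular element only μ = (r) contributes.*

Two standard reductions extend this to all irreducible characters at all regular elements.

1. Every irreducible representation of GL_m(D) is a product π_1×…×π_t in which each factor has a single endo-class [Z], [T], [MS2]. Van Dijk's formula reduces its character to those of the factors.
2. Decompose a regular element as γ = (γ_1,…,γ_t) by decreasing slope, and let P = MU be the corresponding upper triangular parabolic subgroup. Casselman's theorem [C] gives Θ_π(γ) = Θ_{π_U}(γ), where π_U is the unnormalized Jacquet module. Theorem A applies to each factor of M.

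Now let D = F. Every square-integrable representation of GL_N(F) is a generalized Steinberg representation π = St_e(ρ), with ρ unitary cuspidal [Z]. Take 𝓔 to be the endo-class of ρ, so that ρ lies in 𝓡_f and N = ef[E:F].

Suppose e = bd, and put r = fd. By [SZ] and [BS, §XI.1],

$$\mathrm{Hom}_{J^1}(\kappa,\pi)\simeq \mathrm{St}(\sigma,d)^{\otimes b}\quad\text{on }GL_r(k)^b.\tag{5}$$

Here σ is the cuspidal representation of GL_f(k) in the simple type of π, taken relative to κ, and St(σ,d) is the generic constituent of σ×…×σ. The right side of (5) is the Harish-Chandra restriction of the representation St(σ,e) obtained from a maximal order.

The representation (5) is irreducible. We can therefore twist κ by a unique character of K/K⁰ so that Π acts on (5) by cyclic permutation of the factors. We do so. This one scalar records the effect of unramified twists, which the type does not see.

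Write k_j for the extension of k of degree j. Let χ be a character of k_f^× with tr σ = Ω_χ. Let Ω_j be the function (3) on GL_{fj}(k) attached to χ∘N_{k_{fj}/k_f}. Let z_λ be the order of the centralizer of a permutation of cycle type λ.

**Theorem B.** *Let π = St_e(ρ) be any square-integrable representation of GL_N(F), and let s = a/b. If b does not divide e, then Θ_π vanishes on G^s. If e = bd, then*

$$\Theta_\pi|_{G^s}=\sum_{\lambda\vdash d}\frac1{z_\lambda}\,\mathcal F_{f\lambda}(\Omega_{\lambda_1}\otimes\dots\otimes\Omega_{\lambda_l}),\tag{6}$$

*where fλ = (fλ_1,…,fλ_l). In particular, for every elliptic regular γ of slope s,*

$$\boxed{\ \Theta_\pi(\gamma)=\frac1d\sum_{\substack{x\in G/K\\ x^{-1}\gamma x\in X}}\operatorname{tr}\kappa(x^{-1}\gamma x)\ \Omega_d\bigl(\mathrm{Nm}(x^{-1}\gamma x)\bigr).\ }\tag{7}$$

*For a regular γ = (γ_1,…,γ_t) with several slopes, Θ_π(γ) = 0 unless each γ_i has size e_iN/e with e_i an integer. In that case*

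$$\Theta_\pi(\gamma)=\delta_P(\gamma)^{(1+e/N)/2}\prod_i\Theta_{\mathrm{St}_{e_i}(\rho)}(\gamma_i).\tag{8}$$

**Corollary C.** *For each j ≥ 1, let ρ_j be any cuspidal representation of GL_{j[E:F]}(F) with the same endo-class as ρ. On the set of all topologically unipotent elements,*

$$\Theta_{\mathrm{St}_e(\rho)}=\sum_{\lambda\vdash e}\frac1{z_\lambda}\,\Theta_{\rho_{f\lambda_1}\times\dots\times\rho_{f\lambda_l}} .$$

To prove Theorem A, we show that both sides lie in one finite-dimensional space of distributions and agree on the test functions $\overline{\varphi_\psi}$. A dimension count then shows that these test functions suffice.

## 3. Convergence

Call φ ∈ C_c^∞(G) *strongly cuspidal* if ∫_U φ(up)du = 0 for every proper parabolic subgroup P, with unipotent radical U, and every p ∈ P. The next lemma is essentially known (compare [BeK, §2]). We include a proof valid in every characteristic.

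**Lemma 1.** *Let φ be strongly cuspidal and h ∈ C_c^∞(G). Let C be a compact open subgroup and ω a compact open set of regular elements. For all x outside a set that is compact modulo the centre,*

$$\int_Gh(g)\varphi(x^{-1}gx)\,dg=0,\qquad \int_C\varphi(x^{-1}c^{-1}\gamma cx)\,dc=0\quad\text{for all }\gamma\in\omega.$$

*Proof.* Suppose one assertion fails along a sequence x_i tending to infinity modulo the centre. The integrals are invariant under left and right translation of x by a small open subgroup.

Use the Cartan decomposition, pass to a subsequence, and replace φ by a conjugate. We may then assume that the x_i are central in a proper Levi subgroup M, and that g ↦ x_i^{-1}gx_i contracts U and expands U⁻ as i → ∞. Here P = MU and MU⁻ are opposite parabolic subgroups.

In the first case, let Y be the support of h and put g(y) = y. In the second, let Y = C×ω and put g(c,γ) = c^{-1}γc. A compact subset of Y disjoint from g^{-1}(P) contributes nothing for large i, because its lower blocks are expanded out of the support of φ.

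Near a point of g^{-1}(P), write g(y) = u(y)p(y) with u(y) ∈ U⁻ and p(y) ∈ P. In the first case u is a submersion. In the second case (u,γ) is a submersion, because Ad(g)−1 is invertible on 𝔤/𝔭 for regular g ∈ P.

We can therefore cover g^{-1}(P) by finitely many disjoint coordinate boxes, on each of which the following hold:

- u is a coordinate ranging over a compact open subgroup U_0 of U⁻, and in the second case γ is also a coordinate;
- h and the absolute value of the Jacobian are constant;
- the M-component of p(y) lies in a single coset m_0C_0, where m_0 ∈ M and C_0 is a fixed open subgroup under which φ is right invariant.

For large i, the U-component of p(y) is contracted into C_0. The contribution of the box, with γ held fixed in the second case, is then a multiple of

$$\int_{x_i^{-1}U_0x_i}\varphi(um_0)\,du .$$

For large i this equals the integral over all of U⁻, which is zero. This is a contradiction. ∎

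## 4. Constant terms

For maximal orders, the results of this section correspond to the compatibility of Hom_{J¹}(κ,–) with parabolic induction proved in [SZ] and [SS2]. We need them for principal orders and on the coset X.

**Lemma 2.** *Let P be the stabilizer of a flag of D-subspaces of V = V_{br}, and let U be its unipotent radical. If θ is trivial on H¹∩U, then some element of J¹ carries the flag to an E-stable flag.*

*Proof. Step 1.* In this step 𝓛 may be any lattice sequence. Extend θ from H¹∩P to a character θ_P of (H¹∩P)U that is trivial on U. By Mackey theory,

$$\tau=\text{c-Ind}_{(H^1\cap P)U}^P\,\theta_P$$

is a nonzero summand of the Jacquet module of c-Ind_{H¹}^G θ. By (T5), the graded pieces of the flag are isomorphic over D to some V_{n_1},…,V_{n_l}, and the cuspidal supports of τ have endo-class 𝓔.

Assume for now:

(∗) 𝓛 is a direct sum of sequences of dimensions n_1,…,n_l, each defining a maximal order.

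Let P′ = M′U′ be the parabolic subgroup given by this decomposition, and write P = gP′g^{-1}. By (T4) we have a character θ_{P′} of (H¹∩P′)U′. By (T4) and (T5), τ contains its g-conjugate. By Mackey theory again, after replacing g by an element of Pg, this conjugate agrees with θ_P wherever both are defined.

Choose z in the centre of M′ such that x = gz satisfies

$$x\,(J^1\cap U'^-)\,x^{-1}\subset\ker\theta .$$

We claim that x intertwines θ. Let h ∈ H¹∩x^{-1}H¹x, and write h = up with u ∈ H¹∩U′⁻ and p ∈ H¹∩P′. Then xpx^{-1} ∈ H¹∩P, and

$$\theta(xhx^{-1})=\theta(xpx^{-1})=\theta_{P'}(zpz^{-1})=\theta(h).$$

By (T2) and (T4), we can write x = jypu with j ∈ J¹, y ∈ B^×, p ∈ J¹∩P′ and u ∈ J¹∩U′⁻. Then x = (xux^{-1})jyp lies in J¹B^×P′. Since P′ stabilizes an E-stable flag, the lemma holds under (∗).

*Step 2.* Return to the chain 𝓛 of §2.2. Consider 𝓛^{⊕b} and the flag in V^{⊕b} obtained by concatenating b copies of the given flag. By (T4), this flag satisfies the hypothesis of the lemma.

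Each of the b graded pieces of 𝓛^{⊕b} has dimension br = Σn_i. So 𝓛^{⊕b} is a sum of b sequences of dimension br, each defining a maximal order. Splitting each of them into summands of dimensions n_1,…,n_l gives (∗).

By Step 1, there is j ∈ J¹(𝓛^{⊕b}) such that jY is E-stable for every member Y of the flag in the first copy of V. By (T1) and (T4), the upper left block j_{11} lies in J¹. The space j_{11}Y is the projection of jY to the first copy of V, so it is E-stable. ∎

**Lemma 3.** *The group K∩U_μ acts trivially on κ^{J¹∩U_μ}, and (2) holds.*

*Proof.* Write P_μ = MU. By (T4), the images of J¹∩U and J¹∩U⁻ in J¹/H¹ are isotropic and orthogonal to the image of J¹∩M. By nondegeneracy they are in duality. So η^{J¹∩U} is the irreducible Heisenberg representation ⊗η_i of J¹∩M.

Choose z in the centre of M with z^{-1}(K∩U)z ⊂ ker κ. Since z ∈ B^×, there is a nonzero operator t such that

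$$t\,\kappa(g)=\kappa(z^{-1}gz)\,t\qquad(g\in K^0\cap zK^0z^{-1}).$$

This operator factors through the coinvariants of K∩U, so κ^{K∩U} ≠ 0. This space is stable under J¹∩M, so by irreducibility it equals κ^{J¹∩U}.

Now make any choice of the κ_i. The two sides of (2) extend the same irreducible representation of J¹∩M. They therefore differ by a character ξ of

$$(K\cap M)/(J^1\cap M)=\langle\Pi\rangle\ltimes\prod_i GL_{r_i}(k')^b .$$

Apply the first assertion, with the composition (1,…,1), to κ and to each κ_i. It shows that ξ is trivial on the upper unitriangular matrices, so ξ factors through the determinants.

Since ξ is Π-invariant, its restriction to GL_{r_i}(k′)^b factors through N_{k′/k} of the product of the b determinants. This is the reduced norm. By (T3), we can absorb these restrictions into the κ_i. We absorb the remaining value ξ(Π) into κ_1. ∎

**Lemma 4.** *Let ψ be any class function, let P be a parabolic subgroup with unipotent radical U, and let y ∈ X∩P. Let A be the average of φ_ψ(yu) over u ∈ K∩U.*

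1. *If P is not K⁰-conjugate to any P_μ, then A = 0.*
2. *If P = P_μ and y = (y_1,…,y_l) ∈ X∩M_μ, then*

$$A=\prod_i\operatorname{tr}\kappa_i(y_i)\cdot({}^*R_\mu\psi)(\mathrm{Nm}\,y_1,\dots,\mathrm{Nm}\,y_l).$$

*In particular, φ_ψ is strongly cuspidal when ψ is cuspidal.*

*Proof.* (1) Suppose A ≠ 0. Since φ_ψ(gh) = φ_ψ(g)θ(h) for h ∈ H¹, the character θ is trivial on H¹∩U. By Lemma 2, we may assume that P comes from a flag of D′-subspaces of D′^n. Split this flag using a basis adapted to 𝓛. The associated idempotents lie in 𝔅.

Write y ∈ y_0(1+𝔍¹) with y_0 ∈ Π^aU(𝔅). Since y ∈ P, the part y_0^- of y_0 below the block diagonal lies in B∩y_0𝔍¹ = y_0 rad 𝔅. Thus y_0−y_0^- stabilizes the flag and shifts 𝓛 by a.

For each member Y of the flag, the function

$$i\mapsto\dim_{k'}(Y\cap\mathcal L_i)/(Y\cap\mathcal L_{i+1})$$

therefore has periods a and b, so it is constant. Comparing adapted bases shows that the flag is U(𝔅)-conjugate to a standard one.

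(2) Average first over J¹∩U and use Lemma 3. Then average over the image of K∩U and use (N).

For the last assertion, note that a coset of U in P meets X either in the empty set or in one coset of K∩U. Also X∩P_μ = (X∩M_μ)(K∩U_μ). ∎

## 5. Testing distributions on X

For an invariant distribution T on G_{br}, define a class function res T on GL_r(𝔽) by

$$\langle\operatorname{res}T,\psi\rangle=T(\overline{\varphi_\psi})\quad\text{for all class functions }\psi .$$

It depends only on the restriction of T to G^s. It is Galois invariant, because T is invariant under conjugation by ϖ.

**Lemma 5.**

1. *We have res Θ_π = ψ_π.*
2. *Let T_i be a linear combination of characters of G_{br_i}, restricted to slope s. Then*
$$\operatorname{res}(T_1\times\dots\times T_l)=R_\mu(\operatorname{res}T_1\otimes\dots\otimes\operatorname{res}T_l),$$
*where res T_i is formed with κ_i.*
3. *For ψ ∈ 𝒫_r we have res 𝓕(ψ) = ψ.*

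*Proof.* (1) The operator $\pi(\overline{\varphi_\psi})$ factors through the θ-isotypic subspace of π. As a representation of K, this subspace is κ⊗Hom_{J¹}(κ,π). Since η is irreducible, |tr κ|² has average 1 on each coset of J¹. Now apply (N).

(2) We may assume that ⊗T_i comes from a representation τ of M_μ of finite length. Both sides are Galois invariant, so it suffices to pair them with a Galois-invariant ψ. Then φ_ψ is K-invariant.

Put P = P_μ. The restriction of the induced representation to K is

$$\bigoplus_{g\in P\backslash G/K}\mathrm{Ind}_{K\cap g^{-1}Pg}^K\,\tau^g .$$

The modulus character does not appear, because K is compact modulo the centre. The trace of $\overline{\varphi_\psi}$ on the summand indexed by g is a multiple of

$$\operatorname{tr}\int_{X\cap g^{-1}Pg}\overline{\varphi_\psi(y)}\,\tau^g(y)\,dy .$$

By Lemma 4(1), this vanishes unless g^{-1}Pg is K-conjugate to a standard parabolic subgroup. That subgroup must be P itself, so g ∈ PK.

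For g = 1 we have K = K⁰(K∩P), so the multiple is 1 when K⁰∩P has volume 1. By Lemma 4(2), the trace is ⟨⊗res T_i, *R_μψ⟩, as required.

(3) The term x = 1 of $\mathcal F(\psi)(\overline{\varphi_{\psi'}})$ is ⟨ψ,ψ′⟩, as in (1). It remains to show that

$$I(x)=\int_{X\cap xXx^{-1}}\varphi_\psi(g)\,\overline{\varphi_{\psi'}(x^{-1}gx)}\,dg$$

vanishes for x ∉ K. Translating g by H¹∩xH¹x^{-1} shows that I(x) = 0 unless x intertwines θ. By (T2), we may assume that x ∈ B^×. We may also assume that the domain is nonempty. It is then a single coset of K⁰∩xK⁰x^{-1}.

*Removing κ.* Average $\operatorname{tr}\kappa(g)\,\overline{\operatorname{tr}\kappa(x^{-1}gx)}$ over a coset of J¹∩xJ¹x^{-1}. The result is the scalar by which g acts on the line of x-intertwiners of η. By (T3), the group K⁰∩xK⁰x^{-1} acts trivially on this line, so the scalar is constant on the domain. Hence I(x) is a multiple of

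$$\int_{X\cap xXx^{-1}}\psi(\mathrm{Nm}\,g)\,\overline{\psi'(\mathrm{Nm}(x^{-1}gx))}\,dg .\tag{9}$$

*Reduction to B^×.* Write an element of the domain as g = yj = xy′j′x^{-1}, with y, y′ ∈ Π^aU(𝔅) and j, j′ ∈ J¹. By (T2),

$$y^{-1}xy'=jxj'^{-1}=uxu'^{-1}\quad\text{for some }u,u'\in U^1(\mathfrak B).$$

So g is congruent modulo J¹ to yu = xy′u′x^{-1}. This element of B^× shifts both 𝓛 and x𝓛 by a.

*A proper parabolic subgroup.* The chain x𝓛 induces a filtration on each 𝓛_i/𝓛_{i+1}. Let Q ⊂ GL_r(k′)^b be the stabilizer of these filtrations. By the previous paragraph, every g in the domain normalizes Q. A basis adapted to both chains shows that U(𝔅)∩xU¹(𝔅)x^{-1} maps onto the unipotent radical of Q.

Suppose Q is the whole group. Then the filtration on 𝓛_i/𝓛_{i+1} has a single jump, say at index t(i). We have t(i+b) = t(i)+b and t(i+a) = t(i)+a, so t(i)−i is constant. Then x𝓛 is a translate of 𝓛, and x ∈ K. This is excluded, so Q is proper.

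Since Q is normalized by an element of X, it has the same type in all b factors. So it is K⁰-conjugate to the image of K⁰∩P_μ for some μ ≠ (r).

Finally, average the integrand of (9) under right translation by U(𝔅)∩xU¹(𝔅)x^{-1}. The second factor is invariant. The first factor averages to zero, by (N) and the cuspidality of ψ. ∎

## 6. Proof of Theorem A

Let 𝒱_r be the span of the distributions Θ_π|_{G^s}, for π irreducible in 𝓡_{br}. Put

$$\mathcal S_r=\bigoplus_{\mu\vdash r}(\mathcal P_{r_1}\otimes\dots\otimes\mathcal P_{r_l})^{W_\mu}.$$

**Lemma 6.** *If b does not divide n, every character of 𝓡_n vanishes on G_n^s. Moreover dim 𝒱_r ≤ dim 𝒮_r.*

*Proof.* The Grothendieck group of 𝓡_n is spanned by products of representations St_e(ρ), with ρ cuspidal of endo-class 𝓔 [Z], [T], [MS2]. On slope s, permuting the factors does not change the character. By (1), an unramified twist of a factor only multiplies it by a scalar.

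Consider one factor St_e(ρ) on G_n. Take f and c as in (T6), so that n = ef. On the group from which ρ is induced, v_F∘Nrd takes values in f(E/F)fc·ℤ. Hence ρ, and with it St_e(ρ), is fixed by every unramified twist of order dividing f(E/F)fc. By (1),

$$\Theta_{\mathrm{St}_e(\rho)}|_{G_n^s}\ne0\quad\Longrightarrow\quad ns\in fc\,\mathbb Z.\tag{10}$$

In particular n = bj for an integer j. This proves the first assertion.

When (10) applies, fc divides aj. It also divides nd′ = bjd′. Therefore fc divides j·gcd(a,d′) = [𝔽_j:k].

By Green's parametrization, the Gal(k′/k)-orbit of σ corresponds to a Gal(k̄/k)-orbit of size fc in k̄^×, and this orbit determines f and the orbit of σ. By the divisibility just proved, it lies in 𝔽_j^×.

Let ν_j be the number of Gal(k̄/k)-orbits in 𝔽_j^×. We have shown that, up to unramified twist, at most ν_j representations St_e(ρ) of G_{bj} have nonzero character on slope s. So dim 𝒱_r is at most the coefficient of t^r in ∏_j(1−t^j)^{−ν_j}.

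On the other hand, (3) shows that χ ↦ Ω_χ embeds the Gal(k̄/k)-invariant functions on 𝔽_j^× into 𝒫_j. So dim 𝒫_j ≥ ν_j. Since dim 𝒮_r is the coefficient of t^r in ∏_j(1−t^j)^{−dim 𝒫_j}, the inequality follows. ∎

**Lemma 7.** *If ψ ∈ 𝒫_r, then 𝓕(ψ) ∈ 𝒱_r.*

*Proof.* We use the spectral density theorem ([Ka]; see [HL] for arbitrary characteristic). It says that a test function with trace zero in every irreducible representation is killed by every invariant distribution.

Since 𝒱_r is finite-dimensional, it suffices to show that 𝓕(ψ) kills every h that is killed by 𝒱_r. We may assume that h is supported in G^s.

By the Bernstein decomposition, write h = h_1+h_2, where h_2 acts as zero on 𝓡_{br} and h_1 acts as zero on the complementary factor. Then h_1 has trace zero in every irreducible representation, so 𝓕(ψ)(h_1) = 0.

By (T5), h_2 acts as zero on c-Ind_{H¹}^G θ. This means that

$$\int_{H^1}h_2(gxux^{-1})\,\theta(u)\,du=0\qquad\text{for all }g,x\in G .$$

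Since φ_ψ(yu) = φ_ψ(y)θ(u) for u ∈ H¹, every term of 𝓕(ψ)(h_2) vanishes. ∎

*Proof of Theorem A.* The vanishing statement is in Lemma 6. By Lemma 7 we have a linear map

$$\mathcal D:\mathcal S_r\to\mathcal V_r,\qquad(\psi_\mu)_\mu\mapsto\sum_\mu\mathcal F_\mu(\psi_\mu).$$

By Lemma 5(2) and (3),

$$\operatorname{res}\mathcal D\bigl((\psi_\mu)_\mu\bigr)=\sum_\mu R_\mu\psi_\mu .\tag{11}$$

Apply *R_μ to the right side and take the cuspidal projection. By the Mackey formula for GL_r(𝔽) [DM], the result is |W_μ|ψ_μ. Hence 𝒟 is injective. By Lemma 6, it is bijective.

We may therefore write Θ_π|_{G^s} = 𝒟((ψ_μ)_μ). Lemma 5(1) and (11) give ψ_π = ΣR_μψ_μ. The same Mackey formula gives ψ_{π,μ} = |W_μ|ψ_μ. This proves both remaining assertions. ∎

## 7. The discrete series of GL_N(F)

*Proof of Theorem B.* Here c = 1, so (10) gives the vanishing when b does not divide e.

Let e = bd. The trace of a cyclically permuted tensor product of operators is the trace of their product along the cycle. So (5) and the normalization of κ give ψ_π = tr St(σ,d). The Deligne–Lusztig expansion of this generic character [Gr], [DM, Ch. 14] is

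$$\operatorname{tr}\mathrm{St}(\sigma,d)=\sum_{\lambda\vdash d}z_\lambda^{-1}\,R_{f\lambda}(\Omega_{\lambda_1}\otimes\dots\otimes\Omega_{\lambda_l}).\tag{12}$$

The tensors on the right are cuspidal and W_{fλ}-invariant. By the Mackey formula they are, with their coefficients, the components ψ_μ in the proof of Theorem A. This gives (6).

Properly induced distributions vanish at elliptic regular elements, and z_{(d)} = d. This gives (7).

By [Z], the normalized Jacquet module of St_e(ρ) along P vanishes unless the block sizes have the form e_iN/e. In that case it is δ_P^{e/(2N)}⊗⨂_i St_{e_i}(ρ). Casselman's theorem gives (8). ∎

*Proof of Corollary C.* Take s = 0, so that b = 1 and X = K⁰. A topologically unipotent y ∈ K⁰ has unipotent image in K⁰/J¹. By (T3), tr κ(y) does not depend on the β-extension. By (3), Ω_χ(Nm y) does not depend on the character χ.

Hence the restriction of 𝓕(Ω_χ) to the topologically unipotent set of G_j is independent of both choices. By Theorem B with e = 1, it equals the restriction of Θ_{ρ_j}. Parabolic induction commutes with restriction to topologically unipotent elements, so substituting in (6) proves the corollary. ∎

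**Relation with [Br].** Both formulas of [Br] are instances of (7).

- In [Br, §11] the slope is 0, and every conjugate of γ in K has elliptic regular reduction. At such elements, (12) gives Ω_e/e = tr St(σ,e). So (7) becomes the Frobenius sum of κ⊗St(σ,e).
- In [Br, §12] we have f = d = 1. So (7) becomes the Frobenius sum of the extended type occurring in π. The factor in front of that sum, which involves an undetermined constant in [Br], can therefore be taken to be 1.
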